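# A quantitative shape theorem for Riemannian first-passage percolation without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a stationary continuous random Riemannian metric on $\mathbb R^d$ with finite range of dependence. We assume no moments, no uniform ellipticity and no underlying product measure. We prove that the ball of radius $t$ is almost surely within Hausdorff distance $O(\sqrt{t\log t})$ of $tA$, for a deterministic convex body $A$. We also find the sharp moment conditions under which the ball contains $(t-\varepsilon t^\alpha)A$, for $\frac12<\alpha\le1$, or $(t-C\sqrt{t\log t})A$.

## 1. Introduction

Let $d\ge2$, and let $g$ be a random continuous field of symmetric positive definite matrices on $\mathbb R^d$. We assume only the following.

* **(H1)** The law of $g$ is invariant under translations by $\mathbb Z^d$.
* **(H2)** For some $r_0$, the restrictions $g|_U$ and $g|_V$ are independent whenever $\operatorname{dist}(U,V)\ge r_0$.

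LaGatta and Wehr [LW] state finite-range dependence for pairs of points, but use it in the form (H2).

Write $\ell(\gamma)$ for the $g$-length of a Lipschitz curve, $D$ for the Riemannian distance, and $B_t=\{x:D(0,x)\le t\}$. Open Euclidean balls are written $B(x,r)$. For $z\in\mathbb Z^d$ let $Q_z=z+[-\frac12,\frac12]^d$, and put
$$\Lambda_z=\sup_{Q_z}\|g\|,\qquad Y_z=\sup_{x,y\in Q_z}D(x,y)\le\sqrt{d\Lambda_z},\qquad \psi(t)=\sqrt{t\log t}.$$
We abbreviate $\Lambda=\Lambda_0$ and $Y=Y_0$.

### Previous results

LaGatta and Wehr proved the shape theorem, $(1-\varepsilon)tA\subset B_t\subset(1+\varepsilon)tA$ for large $t$, when $\Lambda$ has exponential moments. Ziesche [Zi], adapting Boivin [Bo], proved convergence to a seminorm for ergodic metrics with $\mathbb EY^{d+\varepsilon}<\infty$. Criteria for its positivity are in [Zi, DG]. These results give no rate.

For uniformly elliptic, equicontinuous stationary metrics satisfying (H2), Armstrong, Cardaliaguet and Souganidis [ACS, Theorem 1] give outer error $O(\psi(t))$ and inner error $O(t^{2/3}\sqrt{\log t})$. For the related G-equation with bounded drift, Cooperman [Co] obtains $t^{1/2}$ times a power of $\log t$.

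For i.i.d. weights on $\mathbb Z^d$, the sharp moment condition for the qualitative theorem is due to Cox and Durrett [CD]. The best general error bound is Tessera's $O(\psi(t))$ [Te], which improves Alexander's [Al] and assumes an exponential moment. Under low moments, Damron and Kubota [DK] obtain outer error $O(\psi(t))$ and inner error $O(t^{1/2}\log^4t)$.

Fluctuation bounds of order $t^{1/2-\varepsilon}$ are known for conformal metrics that are isotropic, uniformly elliptic, and local functions of white noise or a Poisson process [BSS, AB]. We do not improve on these in that special class, and we do not claim that $\psi(t)$ is the true order of the error.

### New results

For $|x|>2$ define the *escape time*
$$\operatorname{esc}(x)=D\big(x,\partial B(x,\log^2|x|)\big).$$
Up to an error of order $\psi$, this local quantity accounts for the whole effect of heavy tails.

**Theorem 1.** *Assume (H1) and (H2). There are a deterministic norm $\mu$, with unit ball $A$, and a constant $C$ such that almost surely:*

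**(a)** *for all sufficiently large $|x|$,*
$$|D(0,x)-\mu(x)-\operatorname{esc}(x)|\le C\psi(|x|);$$

**(b)** *for all sufficiently large $t$,*
$$B_t\subset(t+C\psi(t))A,\qquad (t-C\psi(t))A\subset B_t+B(0,\log^2t).$$

*Moreover, $D(0,tx)/t\to\mu(x)$ in probability for every $x$.*

Thus $A$ is the shape of [LW] whenever their theorem applies. The next theorem says when the small holes allowed by (b) disappear.

**Theorem 2.** *Assume (H1) and (H2).*

**(a)** *Let $\frac12<\alpha\le1$. If $\mathbb EY^{d/\alpha}<\infty$, then almost surely, for every $\varepsilon\in(0,1)$, we have $(t-\varepsilon t^\alpha)A\subset B_t$ for all large $t$.*

**(b)** *If $\mathbb E[Y^{2d}/\log^d(2+Y)]<\infty$, then for some constant $C$, almost surely $(t-C\psi(t))A\subset B_t$ for all large $t$.*

**(c)** *Suppose $\mathbb E\Lambda^\delta<\infty$ for some $\delta>0$. If the moment in (a) or (b) is infinite, then almost surely the corresponding inclusion fails for arbitrarily large $t$, for every $\varepsilon\in(0,1)$ or every $C$, respectively.*

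In particular, the conclusion of [LW] holds when $\mathbb EY^d<\infty$, and hence when $\mathbb E\Lambda^{d/2}<\infty$. When $\mathbb E\Lambda^d<\infty$, it holds with $\varepsilon$ replaced by $C\sqrt{(\log t)/t}$.

The proof also improves [DK] in the classical lattice model with positive weights.

**Corollary 3.** *Let $D_{\rm lat}$ be the passage time for i.i.d. edge weights in $(0,\infty)$ on $\mathbb Z^d$, and let $t_{\min}$ be the minimum of $2d$ independent weights. There are a norm $\mu$ and a constant $C$ such that almost surely $D_{\rm lat}(0,z)\ge\mu(z)-C\psi(|z|)$ for large $z$. Moreover,*
$$D_{\rm lat}(0,z)=\mu(z)+O(\psi(|z|))\ \text{ a.s.}\iff \mathbb E\big[t_{\min}^{2d}/\log^d(2+t_{\min})\big]<\infty .$$

### Method

Under (H2) alone, entropy still tensorizes over parallel slabs. Resampling a slab can be costly if the geodesic runs along it, so we average over the direction of the slabs, as in the energy proof of Marstrand's projection theorem. This loses logarithmic factors but gives a first polynomial rate. That rate forces geodesics to be transverse to suitably chosen slabs at most places and scales, and a second pass then loses nothing.

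We use the entropy method [BLM], detours around bad clusters as in [CD, Ke], and lattice animal counting as in [CGGK]. The bias is controlled by Burago's curve-cutting argument [Bu]; see [TY, Co] for related uses in homogenization.

**Conventions.** Constants $c,C$ depend only on $d$, the law of $g$, and parameters fixed in the statement at hand. Throughout, $n$ is a large integer and $L=(\log n)^{3/2}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-\beta})$ for every $\beta$. Such bounds are uniform in the points and directions involved.

## 2. Sparse sets

A *site* is a point of $\mathbb Z^d$. Two sites are adjacent if their cubes touch. An *animal* is a finite connected set of sites, and a *cluster* of $X\subset\mathbb Z^d$ is a connected component of $X$. At most $a_d^m$ animals of size $m$ contain a given site, for a constant $a_d$.

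Call an animal *$X$-heavy* if at least half of its sites lie in $X$. Let $\rho_X(z)$ be the supremum of $1$ and the sizes of the $X$-heavy animals containing $z$.

A random set $X$ is *$q$-sparse* if $\mathbb P(S\subset X)\le q^{|S|}$ for all finite $S$. Fix $q_0>0$ such that $\sum_{m\ge r}(2a_d\sqrt{q_0})^m\le e^{-r}$ for all $r\ge1$. For $q_0$-sparse $X$, a union bound gives
$$\mathbb P(\rho_X(z)>r)\le e^{-r}\qquad(r\ge1).\tag{1}$$

**Lemma 1.** *Let $E(z,r)$ be events indexed by sites $z$ and $r\in\{1,2,4,\dots\}$. Suppose that*
$$\mathbb P\Big(\bigcap_{i\le j}E(z_i,r)\Big)\le\delta_r^{\,j}$$
*whenever the $z_i$ have mutual distances greater than $C_0r$, where $\delta_r=O(r^{-\beta})$ for every $\beta$. Put $R(z)=\sup(\{1\}\cup\{r:E(z,r)\text{ occurs}\})$. For all fixed $m,C_1\ge1$, w.o.p.,*
$$\sum_{z\in\Gamma}R(z)^m\le Cn\quad\text{for all animals }\Gamma\subset B(0,n^2)\text{ with }|\Gamma|\le C_1n .$$
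*The same conclusion holds with $\rho_X$ in place of $R$ if $X$ is $q_0$-sparse.*

*Proof.* Let $\varepsilon=1/(2m+2d)$. W.o.p., no $E(z,r)$ with $|z|\le n^2$ and $r>n^\varepsilon$ occurs. Fix $r\le n^\varepsilon$ and put $j=\lceil C'\delta_r^{1/d}n+L\rceil$.

If $\Gamma$ contains $j$ distinct sites, then $j\le C_1n$. A walk around a spanning tree orders these sites so that $\sum|z_{i+1}-z_i|_1\le2dC_1n$. There are at most $Cn^{2d}(Cn/j)^{dj}$ such sequences starting in $B(0,n^2)$. For large $C'$, the probability that one of them is $C_0r$-separated and has all $E(z_i,r)$ occurring is therefore at most $Cn^{2d}e^{-j}$.

Taking a maximal separated subset shows that w.o.p., for all such $r$ and $\Gamma$, at most $Cr^d(\delta_r^{1/d}n+L)$ sites of $\Gamma$ satisfy $E(z,r)$. Multiply by $r^m$ and sum over $r\le n^\varepsilon$.

For the last claim, let $E(z,r)$ say that $z$ lies in a heavy animal of size in $[r,2r)$. Well-separated sites require disjoint animals, so the union bound behind (1) gives the hypothesis with $\delta_r=e^{-r}$. Also $\rho_X\le2R$. ∎

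Call $z$ *good* if $K^{-2}I\le g\le K^2I$ on $z+[-2,2]^d$. Let $\mathsf B=\mathsf B(g)$ be the set of the remaining, *bad*, sites. As $K\to\infty$, $\mathbb P(0\in\mathsf B)\to0$. By (H2), every finite $S$ contains at least $c|S|$ sites with independent states. We may therefore fix $K$ so that
$$\mathsf B\text{ is $q$-sparse},\qquad q=(q_0/14)^7 .$$

Write $\rho=\rho_{\mathsf B}$. A function of sites is extended to $x\in\mathbb R^d$ by evaluating it at a site whose cube contains $x$. By (1), the event
$$\Omega_n=\{\rho(z)\le L\text{ for all }|z|\le n^2\}$$
holds w.o.p.

## 3. Detours and a regularized distance

This section is deterministic. We assume that $\rho$ is finite everywhere, which is almost surely true.

For a curve $\gamma$, let $\Gamma(\gamma)$ be the animal of sites whose cubes meet $\gamma$. For a finite cluster $\mathcal C$, let $F_{\mathcal C}$ be the union of its cubes. Its *island* is the complement of the unbounded component of $\mathbb R^d\setminus F_{\mathcal C}$. The island has diameter at most $\sqrt d\,|\mathcal C|$. Distinct clusters of a set give disjoint compact connected sets $F_{\mathcal C}$, so their islands are nested or disjoint.

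**Lemma 2.**

**(a)** *The clusters of $\mathsf B$ meeting an animal $\Gamma\ni z$ have total size at most $|\Gamma|+\rho(z)$.*

**(b)** *If the island of a cluster $\mathcal C$ of $\mathsf B$ meets $Q_z$, then $|\mathcal C|\le\rho(z)$.*

**(c)** *If $z\in\Gamma(\gamma)$, then $|\Gamma(\gamma)|\le C(\ell(\gamma)+\rho(z))$.*

*Proof.* (a) If the total size exceeds $|\Gamma|$, the union of these clusters with $\Gamma$ is a heavy animal.

(b) The line in direction $e_1$ through a point of the island meets $F_{\mathcal C}$ on both sides of that point, or at the point itself. Hence a row of at most $|\mathcal C|$ sites starting at $z$ forms an animal together with $\mathcal C$. This animal is heavy.

(c) We may assume $|\Gamma(\gamma)|>\max(\rho(z),5^d)$. Then at least half of the sites $w\in\Gamma(\gamma)$ are good. For each of them the curve joins $Q_w$ to the boundary of $w+[-2,2]^d$, so it has $g$-length at least $1/K$ in that box. These boxes have bounded overlap. ∎

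**Lemma 3 (detours).** *Let $X\supset\mathsf B$. Take finitely many finite clusters of $X$, of total size $s$, and let $F$ be the union of their cubes. For every curve $\gamma$ there is a curve $\gamma'$, with endpoints within $\sqrt d\,s$ of those of $\gamma$, such that*
$$\ell(\gamma')\le\ell(\gamma\setminus F)+Cs .$$
*Here $\ell(\gamma\setminus F)$ is the length accumulated outside $F$. An endpoint is moved only if it is interior to one of the islands.*

*Proof.* Keep the maximal islands of the family, which are disjoint. Let $I$ be one of them, with cluster $\mathcal C$. Both $I$ and the closure of its complement are closed and connected, so $\partial I$ is connected by the unicoherence of $\mathbb R^d$.

The set $\partial I$ is a union of at most $2d|\mathcal C|$ unit faces. Each face belongs to the cube of a site adjacent to $\mathcal C$ but not in it. Such a site is outside $X$, hence good. So any two points of $\partial I$ are joined in $\partial I$ with $g$-length at most $C|\mathcal C|$.

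Follow $\gamma$ until it first meets an island, travel along the boundary to the last point of $\gamma$ in that island, and continue. Each island is used at most once. An endpoint interior to an island is replaced by a point of its boundary. ∎

The *mainland* $\mathcal G$ is the complement of the interiors of all islands of $\mathsf B$. By Lemma 2(b), the islands form a locally finite family, and boundaries of maximal islands lie in $\mathcal G$. Consequently,
$$\text{a curve from $x$ stays within $\sqrt d\,\rho(x)$ of $x$ until it first meets }\mathcal G.\tag{2}$$

Apply Lemma 3 to a segment $[a,b]$ and the bad clusters meeting $\Gamma([a,b])$. With Lemma 2(a), this gives a constant $\kappa\ge1$ such that
$$D(a,b)\le\kappa|a-b|+C\rho(a)\qquad(a,b\in\mathcal G).\tag{3}$$

Define the *regularized distance*
$$T(x,y)=\inf_{x',y'}\big\{\kappa|x-x'|+D(x',y')+\kappa|y'-y|\big\}.$$
It is symmetric and $\kappa$-Lipschitz in each variable, and
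$$0\le T(x,y)\le\min\{D(x,y),\kappa|x-y|\}.$$

The infimum is attained by a curve from $x'$ to $y'$. Indeed, Lemma 2(c) confines a minimizing sequence to a bounded set, where the Arzelà–Ascoli theorem and lower semicontinuity of length apply. We call such a curve a *minimizer*, and parametrize it by $g$-length as $\gamma:[0,\tau]\to\mathbb R^d$.

**Lemma 4.**

**(a)** *If $\gamma$ is a minimizer and $\gamma(s)\in Q_z$, then $|t-s|\le C(|\gamma(t)-\gamma(s)|+\rho(z))$ for all $t\in[0,\tau]$.*

**(b)** *Fix $C_1$. On $\Omega_n$, for large $n$ and $x,y,u\in B(0,C_1n)$, every minimizer for $T(x,y)$ lies in $B(x,C(|x-y|+L))$ and meets at most $C(|x-y|+L)$ cubes. Furthermore,*
$$T(x,y)\ge c|x-y|-CL,\tag{4}$$
$$D(x,y)\le T(x,y)+CL\quad\text{if }x,y\in\mathcal G,\tag{5}$$
$$T(x,y)\le T(x,u)+T(u,y)+CL.\tag{6}$$

*Proof.* (a) Replace the arc between times $s$ and $t$ by a segment. Apply Lemma 3 to the resulting curve and the bad clusters whose cubes meet the segment. By Lemma 2(a), the new competitor costs at most
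$$T-|t-s|+C(|\gamma(t)-\gamma(s)|+\rho(z)).$$
Its cost is also at least $T$.

(b) We have $|\gamma(0)-x|+|\gamma(\tau)-y|\le|x-y|$ and $\tau\le\kappa|x-y|$. Lemma 2(c) gives the claims on minimizers. It also gives $|\gamma(\tau)-\gamma(0)|\le C(\tau+L)$, hence (4).

For (5), suppose first that $\gamma$ misses $\mathcal G$. By (2), $|\gamma(\tau)-\gamma(0)|\le CL$. Then $T(x,y)\ge\kappa|x-y|-CL$, and (3) applies. Otherwise, the first and last points of $\gamma$ in $\mathcal G$ lie within $CL$ of $\gamma(0)$ and $\gamma(\tau)$. Join them to $x$ and $y$ using (3).

For (6), move each of the three points by at most $CL$ into $\mathcal G$. Then use the Lipschitz bound, (5), and the triangle inequality for $D$. ∎

## 4. Resampling slabs

Fix $\theta\ne0$ and put
$$h(y)=\frac{\theta\cdot y}{(r_0+2\sqrt d)|\theta|}.$$
For $k\in\mathbb Z$, let $\mathcal F_k^-$ and $\mathcal F_k^+$ be generated by $g$ on $\{h\le k\}$ and on $\{h\ge k\}$, respectively. By (H2), $\mathcal F_k^-$ and $\mathcal F_{k+1}^+$ are independent. The state of a site $z$ depends only on $g$ in $\{|h-h(z)|\le1\}$.

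Let $S_k=\{|h-k|<2\}$ and $\mathcal O_k=\mathcal F^-_{k-2}\vee\mathcal F^+_{k+2}$. Given $g$, sample $g^{(k)}$ from the conditional law of $g$ given $\mathcal O_k$, independently for different $k$. Then $g^{(k)}=g$ outside $S_k$, and the pair $(g,g^{(k)})$ is exchangeable.

Write $\operatorname{Ent}f=\mathbb Ef\log f-\mathbb Ef\log\mathbb Ef$.

**Lemma 5.** *For bounded $Z=Z(g)$, with $Z_k=Z(g^{(k)})$, and all $\lambda\in\mathbb R$,*
$$\operatorname{Ent}e^{\lambda Z}\le\lambda^2\sum_k\mathbb E\big[(Z_k-Z)_+^2\max(e^{\lambda Z},e^{\lambda Z_k})\big].$$

*Proof.* Put $f=e^{\lambda Z}$, $f_k=\mathbb E[f\mid\mathcal F_k^-]$ and $\tilde f_k=\mathbb E[f\mid\mathcal O_k]$. The $\sigma$-field $\bigcap_k\mathcal F_k^-$ is independent of every $\mathcal F_j^+$, hence trivial. Martingale convergence and telescoping give
$$\operatorname{Ent}f=\sum_k\mathbb E\big[f_{k-1}\log(f_{k-1}/f_{k-2})\big].$$

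Since $\mathcal F^+_{k+2}$ is independent of $\mathcal F^-_{k-1}$, the variable $\mathbb E[\tilde f_k\mid\mathcal F^-_{k-1}]$ is $\mathcal F^-_{k-2}$-measurable. It therefore equals $f_{k-2}$. The function $(a,b)\mapsto a\log(a/b)$ is jointly convex, so conditional Jensen bounds the $k$th term by $\mathbb E[f\log(f/\tilde f_k)]$.

Let $f'=e^{\lambda Z_k}$. By Jensen again and then exchangeability, this is at most
$$\mathbb E[f(\log f-\log f')]=\mathbb E\big[(f-f')(\log f-\log f');\,Z_k>Z\big].$$
Finally, use $|f-f'|\le\max(f,f')\,|\log f-\log f'|$. ∎

Conditioning can destroy finite-range dependence. Nevertheless, the bad sites of all the resampled fields together remain sparse.

**Lemma 6.** *The set $\mathsf B^*=\mathsf B\cup\bigcup_k\mathsf B(g^{(k)})$ is $q_0$-sparse.*

*Proof.* Sites with $|h(z)-k|\ge3$ have the same state in $g$ and $g^{(k)}$. For $j\in\{0,1,2\}$, let
$$X_j^-=\bigcup_{k\equiv j\ (\mathrm{mod}\ 3)}\big\{z\in\mathsf B(g^{(k)}):k-3<h(z)\le k\big\}.$$
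Define $X_j^+$ likewise, using $k\le h(z)<k+3$. Then $\mathsf B^*$ is the union of $\mathsf B$ and these six sets.

Fix a finite set $S$. For $k\equiv j$, let $E_k$ be the event that all sites of $S$ with $k-3<h(z)\le k$ lie in $\mathsf B$. Then $E_k\in\mathcal F^-_{k+1}\cap\mathcal F^+_{k-4}$. Since $\mathcal F^-_{k+1}$ is independent of $\mathcal F^+_{k+2}$,
$$\mathbb P(S\subset X_j^-)=\mathbb E\prod_k\mathbb P(E_k\mid\mathcal O_k)=\mathbb E\prod_k\mathbb P(E_k\mid\mathcal F^-_{k-2}).$$

Take the largest $k$ whose layer meets $S$. The other factors are $\mathcal F^-_{k-5}$-measurable, and $E_k$ is independent of $\mathcal F^-_{k-5}$. Conditioning on that $\sigma$-field replaces the $k$th factor by $\mathbb P(E_k)$. By induction, the expectation equals $\prod_k\mathbb P(E_k)\le q^{|S|}$.

The argument for $X_j^+$ is symmetric, so all seven sets are $q$-sparse. If $S\subset\mathsf B^*$, one of them contains at least $|S|/7$ sites of $S$. For nonempty $S$, this has probability at most $7\cdot2^{|S|}q^{|S|/7}\le q_0^{|S|}$. ∎

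Write $\rho^*=\rho_{\mathsf B^*}\ge\rho$. Now fix $|x|\le n$. Let $T=T(0,x)$, let $M$ be a median of $T$, and let $T^{(k)}$ denote the regularized distance of $g^{(k)}$. Put
$$\Delta_k=(T^{(k)}(0,x)-T)_+,\qquad V_\theta=\sum_k\Delta_k^2 .$$
Let $\gamma$ be a minimizer for $T$ and let $\Gamma=\Gamma(\gamma)$. We choose $\gamma$ from $g$ alone, so it is the same for all $\theta$. It is used only in pointwise bounds, so the choice need not be measurable.

**Lemma 7.** *For $|\theta|$ bounded by a constant, there is $C_2$ such that*
$$V_\theta\le C\sum_{z,w\in\Gamma}\rho^*(z)\rho^*(w)\,\mathbf 1\{|\theta\cdot(z-w)|\le C_2\}.\tag{7}$$
*Also $\mathbb EV_\theta^2\le n^C$.*

*Proof.* Let $\Gamma_k$ consist of the sites of $\Gamma$ whose cubes meet $S_k$. Apply Lemma 3, in the metric $g^{(k)}$, to $\gamma$ and the clusters of $\mathsf B^*$ meeting $\Gamma_k$. Their total size is at most $\sum_{z\in\Gamma_k}\rho^*(z)$.

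The two metrics agree outside $S_k$. The part of $\gamma$ in $S_k\setminus F$ lies in cubes that are good for both, so its length grows by a factor of at most $K^2$. By Lemma 4(a), $\gamma$ has $g$-length at most $C\rho(z)$ in $Q_z$. Hence
$$\Delta_k\le C\sum_{z\in\Gamma_k}\rho^*(z).$$
Each site belongs to boundedly many $\Gamma_k$, so squaring and summing gives (7).

For the last claim, $\Delta_k\le\kappa n$, and $\Delta_k\neq0$ for at most $C|\Gamma|\le C(n+\max_{|z|\le2n}\rho(z))$ indices. Now use (1). ∎

Given a constant $\eta>0$ and a vector $p$ with $2\eta\le|p|\le C$, put
$$\Theta=p+\eta d^{-1/2}\{0,n^{-2},2n^{-2},\dots,1\}^d .$$
Every $\theta\in\Theta$ satisfies $|\theta-p|\le\eta$. Write $\operatorname{avg}$ for the average over $\theta\in\Theta$. Varying the coordinate in which $y$ is largest shows that
$$\operatorname{avg}\mathbf 1\{|\theta\cdot y|\le C_2\}\le\frac C{1+|y|}\qquad(|y|\le n^2).\tag{8}$$

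**Lemma 8.** *Let $n\le v\le n^{1.01}$. Suppose there are events $\mathcal E_\theta$, holding w.o.p., such that*
$$\operatorname{avg}\mathbb E[V_\theta\mathbf 1_{\mathcal E_\theta}\mid g]\le v\quad\text{on }\{T\le M+n^{0.6}\}.\tag{9}$$
*Fix $\beta>0$ and put $s=8\sqrt{\beta v\log n}$. Then $\mathbb P(T\le M-s)\le n^{-\beta}$ for large $n$. If in addition*
$$\sup_k\Delta_k\le n^{0.49}\quad\text{on }\mathcal E_\theta\cap\{T\le M+n^{0.6}\},\tag{10}$$
*then also $\mathbb P(T\ge M+s)\le n^{-\beta}$ for large $n$.*

*Proof.* Let $\lambda_0=s/(16v)$, so that $e^{\lambda_0s}=n^{4\beta}$. For the lower tail, let $Z$ be the point of $[M-s,M]$ nearest to $T$, and take $\lambda\in[-\lambda_0,0]$. For the upper tail, use $[M,M+s]$ and $\lambda\in[0,\lambda_0]$. In both cases
$$(Z_k-Z)_+\le\Delta_k\mathbf 1\{T\le M+n^{0.6}\}.$$

On $\mathcal E_\theta\cap\{Z_k>Z\}$, the maximum in Lemma 5 is at most $3e^{\lambda Z}$. This is clear for $\lambda\le0$. For $\lambda>0$ it follows from (10), because $\lambda_0n^{0.49}\le1$.

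Off $\mathcal E_\theta$, bound the maximum by $n^{4\beta}\mathbb Ee^{\lambda Z}$. Cauchy–Schwarz and Lemma 7 give $n^{4\beta}\mathbb E[V_\theta\mathbf 1_{\mathcal E_\theta^c}]\le1$ for large $n$.

The left side of Lemma 5 does not depend on $\theta$. Averaging over $\theta$ therefore yields
$$\operatorname{Ent}e^{\lambda Z}\le4v\lambda^2\,\mathbb Ee^{\lambda Z}.$$
This says that the derivative of $\lambda^{-1}\log\mathbb Ee^{\lambda Z}$ is at most $4v$. Integrating gives $\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le4v\lambda^2$.

Since $\mathbb P(Z=M)\ge\frac12$, we have $|\mathbb EZ-M|\le s/2$. Markov's inequality bounds the tail in question by $\exp(-\lambda_0s/2+4v\lambda_0^2)=n^{-\beta}$. ∎

## 5. First pass: the norm and a polynomial rate

Take $p=e_1$, $\eta=\frac12$ and $\mathcal E_\theta=\{\rho^*(z)\le L\text{ for all }|z|\le n^2\}$. This event holds w.o.p. by Lemma 6 and (1), and it implies $\Omega_n$.

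On $\Omega_n$ we have $|\Gamma|\le Cn$. Lemmas 4(a) and 2(c) also give $|\Gamma\cap B(z,r)|\le C(r+L)$ for $z\in\Gamma$ and $r\ge1$. By (7), (8) and summation over dyadic $r$,
$$\operatorname{avg}\mathbb E[V_\theta\mathbf 1_{\mathcal E_\theta}\mid g]\le CL^2\,\mathbf 1_{\Omega_n}\sum_{z,w\in\Gamma}\frac1{1+|z-w|}\le CnL^3 .$$

Dividing Lemma 5 by $\lambda^2$ and letting $\lambda\to0$ gives $\operatorname{Var}T\le2\operatorname{avg}\mathbb EV_\theta\le CnL^3$. Thus the mean $\bar T(x)=\mathbb ET(0,x)$ is within $C\sqrt{nL^3}$ of $M$. By Lemma 8,
$$T(0,x)\ge\bar T(x)-n^{0.51}\quad\text{w.o.p., for }|x|\le n.\tag{11}$$

**Lemma 9.** *Let $\sigma(n)$ be either $n^{0.51}$ or $\psi(n)$. Suppose that for some $C_3$, all large $n$ and all $|x|\le n$,*
$$\mathbb P\big(T(0,x)<\bar T(x)-C_3\sigma(n)\big)\le n^{-2d-2}.$$
*Then $\mu(x)=\lim_j2^{-j}\bar T(2^jx)$ exists and is a norm with $\mu(x)\le\kappa|x|$. Moreover, $|\bar T(x)-\mu(x)|\le C\sigma(n)$ for $|x|\le n$.*

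*Proof.* By (H1) and the Lipschitz bound, $\mathbb ET(a,b)=\bar T(b-a)+O(1)$. So (6) gives
$$\bar T(x+y)\le\bar T(x)+\bar T(y)+CL\qquad(|x|,|y|=O(n)).\tag{12}$$

Let $|x|\le n$. Let $\pi:[0,1]\to\mathbb R^d$ be a minimizer for $T(0,2x)$, extended by segments to $0$ and $2x$. For $(s_0,\dots,s_d)$ in the unit sphere of $\mathbb R^{d+1}$, put $t_i=\sum_{j<i}s_j^2$. The map
$$(s_0,\dots,s_d)\mapsto\sum_{i=0}^d\operatorname{sgn}(s_i)\big(\pi(t_{i+1})-\pi(t_i)\big)\in\mathbb R^d$$
is continuous and odd. By the Borsuk–Ulam theorem it has a zero. Hence $\pi$ can be cut into at most $d+1$ pieces whose displacements $y_i$ fall into two groups, each summing to $x$.

Each piece is a competitor for $T$ between its endpoints, and the costs of the pieces add up to $T(0,2x)$. On $\Omega_n$, the path $\pi$ lies in $B(0,Cn)$. By a union bound over lattice pairs, with probability $1-O(n^{-2})$ we have $T(a,b)\ge\bar T(b-a)-C\sigma(n)$ throughout this ball. On these events, (12) gives
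$$T(0,2x)\ge\sum_i\bar T(y_i)-C\sigma(n)\ge2\bar T(x)-C\sigma(n).$$

Taking expectations, and using (12) for the other direction, we get $|\bar T(2x)-2\bar T(x)|\le C\sigma(n)$. The limit $\mu(x)$ therefore exists, and
$$|\bar T(x)-\mu(x)|\le C\sum_{j\ge0}2^{-j}\sigma(2^jn)\le C\sigma(n).$$

The function $\mu$ is even, $\kappa$-Lipschitz and subadditive, and $\mu(2x)=2\mu(x)$. It is therefore convex and positively homogeneous. By (4), $\mu(x)\ge c|x|$. ∎

By (11), Lemma 9 applies with $\sigma(n)=n^{0.51}$. This defines $\mu$.

**Lemma 10.** *For $|x|\le n$, w.o.p., $\ \mu(x)-n^{0.55}\le T(0,x)\le\mu(x)+n^{0.8}$.*

*Proof.* The lower bound follows from (11) and Lemma 9. The upper bound is trivial if $|x|\le n^{0.7}$. Otherwise we may replace $n$ by $\lceil|x|\rceil$.

Let $N=\lceil\sqrt n\rceil$ and $x_i=ix/N$. Define $T_i$ like $T(x_i,x_{i+1})$, but using only curves in $B(x_i,C\sqrt n)$. By Lemma 4(b), the two agree on $\Omega_n$ if $C$ is large. On that event, (6) gives $T(0,x)\le\sum_{i<N}T_i+CNL$.

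We have $0\le T_i\le\kappa\sqrt n$, and Lemma 9 gives $\mathbb ET_i\le\mu(x)/N+Cn^{0.255}$. By (H2), the $T_i$ split into boundedly many families of independent variables. Hoeffding's inequality gives $\sum_i(T_i-\mathbb ET_i)\le n^{0.76}$ w.o.p., which proves the upper bound. ∎

## 6. Second pass: removing the loss

**Proposition 11.** *For every $\beta$ there is $C$ such that, for large $n$ and all $|x|\le n$,*
$$\mathbb P\big(|T(0,x)-\mu(x)|>C\psi(n)\big)\le n^{-\beta}.$$

*Proof.* We may assume $x\ne0$. Let $2\eta=\min_{|y|=1}\mu(y)$. Choose $p$ with $p\cdot y\le\mu(y)$ for all $y$ and $p\cdot x=\mu(x)$. Then $2\eta\le|p|\le\kappa$. For the corresponding $\Theta$ we verify (10), and (9) with $v=Cn$.

**Step 1: a local scale.** For dyadic $r$, let $E(z,r)$ be the event that some curve in $B(z,r)$, with endpoints $a,b$, has $g$-length less than $\mu(b-a)-r^{2/3}$. This event depends only on $g$ in $B(z,r)$. Since $D\ge T$, Lemma 10 and a union bound show that its probability decays faster than any power of $r$. Hence the conclusion of Lemma 1 holds for
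$$R(z)=\sup\big(\{\rho(z)\}\cup\{r:E(z,r)\text{ occurs}\}\big).$$

By Lemma 2(c), a curve of $g$-length $l$ meeting $Q_z$ lies in $B(z,r)$ for some dyadic $r$ with $R(z)<r\le C(l+R(z))$. The event $E(z,r)$ then fails, so
$$\mu(\gamma(t)-\gamma(s))\le|t-s|+C\big(|t-s|+R(z)\big)^{2/3}\qquad\text{if }\gamma(s)\in Q_z.\tag{13}$$

**Step 2: the good event.** Put $W=R+\rho^*$. Let $\mathcal E_\theta$ be the event that the following three statements hold.

1. $\Omega_n$ holds for $g$ and for every $g^{(k)}$ with $|k|\le n^2$.
2. For each of these metrics and all $a,b\in B(0,n^2)$, with $r=\max(|a-b|,\sqrt n)$,
$$-Cr^{0.55}\le T(a,b)-\mu(b-a)\le Cr^{0.8}.\tag{14}$$
3. $\sum_{z\in\Gamma'}W(z)^{20d+2}\le Cn$ for every animal $\Gamma'\subset B(0,n^2)$ of size at most $C_1n$. Here $C_1$ is chosen so that $|\Gamma|\le C_1n$ on $\Omega_n$.

By Lemmas 1, 6 and 10 and a union bound, $\mathcal E_\theta$ holds w.o.p.

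Fix $g$ with $T\le M+n^{0.6}$. We may assume that $g$ satisfies the parts of these statements that concern it alone, since otherwise there is nothing to verify. By Section 5, $M\le\mu(x)+Cn^{0.51}$.

Define $\xi(t)=t-p\cdot\gamma(t)$ on $[0,\tau]$, and extend it by constants to a continuous function on $\mathbb R$. Since $|p|\le\kappa$ and $T=\kappa|\gamma(0)|+\tau+\kappa|x-\gamma(\tau)|$,
$$\xi(\tau)-\xi(0)\le T-p\cdot x\le2n^{0.6}.\tag{15}$$

**Step 3: proof of (10).** If $\gamma$ misses $S_k$, then $\Delta_k=0$. Otherwise $|k|\le Cn$. Let $a=\gamma(s)$ and $b=\gamma(t)$ be the first and last points of $\gamma$ in $\overline{S_k}$. Then $|\theta\cdot(b-a)|\le C$, so
$$\mu(b-a)-p\cdot(b-a)\ge\eta|b-a|-C.$$
Apply the lower bound in (14) to the three arcs cut out by $s$ and $t$. This gives $\xi(\tau)-\xi(0)\ge\eta|b-a|-Cn^{0.55}$. By (15), $|b-a|\le Cn^{0.6}$.

The first and last arcs have the same length in $g$ and $g^{(k)}$. Using (6) for $g^{(k)}$, and then (14) for both metrics,
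$$T^{(k)}(0,x)-T\le T^{(k)}(a,b)-T(a,b)+CL\le Cn^{0.48}.$$
This proves (10).

**Step 4: the increments of $\xi$ are small on average.** We claim that for integers $1\le l\le\kappa n$,
$$\sum_{i\in\mathbb Z}|\xi(i+l)-\xi(i)|\le Cn\,l^{2/3}.\tag{16}$$
Without absolute values the sum equals $l(\xi(\tau)-\xi(0))$, which is at most $Cnl^{2/3}$ by (15). It remains to bound the negative parts.

For $0\le i\le\tau$, the negative part is at most $C(l+R(\gamma(i)))^{2/3}$, by (13). By Lemma 4(a), at most $CR(z)$ of the points $\gamma(i)$ lie in $Q_z$. These terms therefore contribute at most
$$Cnl^{2/3}+C\sum_{z\in\Gamma}R(z)^2\le Cnl^{2/3}.$$

For $-l<i<0$, the negative part is at most $C(l+R(\gamma(0)))^{2/3}\le Cn^{2/3}$. These terms contribute at most $Cln^{2/3}\le Cnl^{2/3}$. All other terms vanish, so (16) holds.

**Step 5: few pairs can share a slab.** For dyadic $r$, let $\mathcal P_r$ be the set of $(z,w)\in\Gamma^2$ such that
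$$r\le|z-w|<2r,\qquad R(z),R(w)\le(2r)^{1/20},\qquad|p\cdot(z-w)|\le\eta|z-w|+C_2 .$$
This set depends only on $g$. We claim that
$$|\mathcal P_r|\le Cn\,r^{2/3+1/10}.\tag{17}$$
For bounded $r$ this follows from $|\Gamma|\le Cn$, so let $r$ be large.

For each $z\in\Gamma$, choose $t_z$ with $\gamma(t_z)\in Q_z$ and put $i_z=\lfloor t_z\rfloor$. Apply Lemma 2(c) to the arc over $[i_z,i_z+1]\cap[0,\tau]$. It shows that $|\gamma(i_z)-z|\le CR(z)$, and that at most $CR(z)$ sites share the index $i_z$. Thus the map $(z,w)\mapsto(i_z,i_w)$ is at most $Cr^{1/10}$-to-one on $\mathcal P_r$.

Let $(z,w)\in\mathcal P_r$. Lemma 4(a) gives $|i_z-i_w|\le Cr$. Then (13) gives $|i_z-i_w|\ge2\eta|z-w|-Cr^{2/3}$. Therefore
$$|\xi(i_z)-\xi(i_w)|\ge|i_z-i_w|-\big|p\cdot(\gamma(i_z)-\gamma(i_w))\big|\ge\eta r-Cr^{2/3}\ge\eta r/2 .$$
Sum (16) over $l\le\min(Cr,\tau)$ and divide by $\eta r/2$. This shows that there are at most $Cnr^{2/3}$ such pairs of indices, which proves (17).

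**Step 6: proof of (9).** On $\mathcal E_\theta$, the pairs in (7) with $|z-w|\le\max(W(z),W(w))^{20}$ contribute at most $C\sum_{z\in\Gamma}W(z)^{20d+2}\le Cn$.

Every other pair has $\rho^*(z)\rho^*(w)\le|z-w|^{1/10}$. If it contributes to (7), it belongs to some $\mathcal P_r$, because $|\theta-p|\le\eta$. Hence
$$V_\theta\mathbf 1_{\mathcal E_\theta}\le Cn+C\sum_rr^{1/10}\sum_{(z,w)\in\mathcal P_r}\mathbf 1\{|\theta\cdot(z-w)|\le C_2\}.$$
The right side depends only on $g$ and $\theta$. By (8) and (17), its average is at most
$$Cn+Cn\sum_{r\text{ dyadic}}r^{\frac1{10}-1+\frac23+\frac1{10}}=Cn+Cn\sum_{r\text{ dyadic}}r^{-2/15}\le Cn .$$

**Step 7: conclusion.** For every $\beta$, Lemma 8 now gives $|T-M|\le C_\beta\psi(n)$ with probability at least $1-n^{-\beta}$. Since $0\le T\le\kappa n$, it follows that $|\bar T(x)-M|\le C\psi(n)$. So Lemma 9 applies with $\sigma=\psi$, and $|\bar T(x)-\mu(x)|\le C\psi(n)$. Combining the three bounds proves the proposition. ∎

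## 7. Proof of Theorem 1

By Proposition 11, Borel–Cantelli over $\mathbb Z^d$ and the Lipschitz bound, almost surely
$$|T(0,x)-\mu(x)|\le C\psi(|x|)\quad\text{for all large }|x|.\tag{18}$$
Almost surely, $\Omega_n$ also holds for all large $n$.

Put $H(y)=D(y,\mathcal G)$. Work on $\Omega_n$, with $n\le|x|\le2n$. Let $|y|\le Cn$, and stop an almost optimal curve from $y$ when it first meets $\mathcal G$. By (2), this gives $y^*\in\mathcal G$ with
$$|y-y^*|\le CL,\qquad D(y,y^*)\le H(y)+1.\tag{19}$$

Going through $0^*$ and $x^*$ and using (5) gives the upper bound in
$$-CL\le D(0,x)-T(0,x)-H(x)\le H(0)+CL.\tag{20}$$
For the lower bound, take any curve from $0$ to $x$. By (2) it meets $\mathcal G$, first at a point $a$ within $CL$ of $0$ and last at a point $b$ within $CL$ of $x$. Its length is at least $T(a,b)+H(x)$.

Since $L=o(\log^2n)$, every curve from $x$ to $\partial B(x,\log^2|x|)$ meets $\mathcal G$. Conversely, by (2) and (3), $x^*$ can be joined to a mainland point outside that ball at cost $C\log^2n$. Hence
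$$H(x)\le\operatorname{esc}(x)\le H(x)+C\log^2n.\tag{21}$$

Since $H(0)<\infty$, part (a) follows from (18), (20) and (21). The first inclusion in (b) follows because $\operatorname{esc}\ge0$.

For the second inclusion, let $\mu(x)\le t-C'\psi(t)$. For large $t$ there is a point $y\in\mathcal G$ with $|x-y|<\log^2t$. As $H(y)=0$, (18) and (20) give $D(0,y)\le t$ if $C'$ is large enough. The points $y$ too close to the origin for these estimates form a bounded set, which eventually lies in $B_t$.

Finally, the family $(H(y))_{y\in\mathbb R^d}$ is tight by (H1). So (18) and (20) give the convergence in probability. ∎

## 8. Proof of Theorem 2

Let $\varphi(t)=t^\alpha$ in case (a) and $\varphi=\psi$ in case (b). Counting the sites with $a\varphi(|z|)<Y$ shows that, for any $a>0$, the moment condition is equivalent to
$$\sum_{|z|\ge2}\mathbb P\big(Y>a\varphi(|z|)\big)<\infty.\tag{22}$$

### Parts (a) and (b)

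Under (22) we have $\mathbb EY<\infty$, and almost surely $Y_z=o(\varphi(|z|))$. By Theorem 1(a), it suffices to prove that $\operatorname{esc}(x)=o(\varphi(|x|))$.

Fix a site $z$ with $|z|$ large. Put $r=2\log^2|z|$, $s=|z|^{1/4}$ and $O=B(z,r)$. Starting from $U_0=Q_z$, define successively:

* $U_j'=\{y:D(U_j,y)\le s\}$, which is compact by Lemma 2(c);
* $U_j''$, the union of the cubes meeting $U_j'$;
* $U_{j+1}$, the union of the cubes within Euclidean distance $r_0$ of $U_j''$.

Say that stage $j$ *fails* if $U_j'\subset O$, that is, if $D(U_j,O^c)>s$.

The set $U_j'$ lies in the interior of $U_j''$. So for deterministic $V$, the event that $U_j''=V$ and stages $0,\dots,j$ fail depends only on $g|_V$. For a deterministic finite union of cubes $U\supset Q_z$, the event $\{D(U,O^c)>s\}$ depends only on $g$ outside $U$. Its probability is at most
$$\mathbb P\big(D(z,O^c)>s\big)\le(r+2)\,\mathbb EY/s .$$

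By (H2) and induction, the first $4d+4$ stages all fail with probability at most $(Cr/s)^{4d+4}$. This is summable in $z$. Almost surely, then, for all large $z$ one of these stages does not fail.

Let $Y^*=\max_{|w|\le2|z|}Y_w$. If stage $j$ fails, every point of $U_{j+1}$ is within $D$-distance $s+CY^*$ of $U_j$. Stopping at the first stage that does not fail, we get for all $x\in Q_z$
$$\operatorname{esc}(x)\le D(x,O^c)\le C(s+Y^*)=o(\varphi(|z|)).$$

### Part (c)

Suppose that (22) fails, and fix $a\ge1$. For each large dyadic $n$, let $N=\lceil\log^3n\rceil$. In the annulus $\{n\le|x|\le\frac32n\}$, choose at least $c(n/N)^d$ cubical blocks of $N^d$ unit cubes, at mutual distance at least $N$.

For a block $b$, let $E_b$ be the event that $\sup_{x\in b}\operatorname{esc}(x)>a\varphi(n)$. By (H2), these events are independent over all blocks and all large dyadic $n$.

Let $\nu_b$ be the number of cubes $Q_z$ in $b$ with $Y_z>3a\varphi(n)$. On $\Omega_n$, (3), (19) and (21) give $Y_z\le2\sup_{Q_z}\operatorname{esc}+CL$. So on $\Omega_n$, $\nu_b\ge1$ implies $E_b$.

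Every cube counted by $\nu_b$ has $\Lambda_z>n/d$. This is a local event of probability at most $Cn^{-\delta}$. Among any $m$ cubes there are at least $cm$ with independent $\Lambda_z$. Hence, for a sufficiently large fixed $m$,
$$\mathbb P(\nu_b>m)\le(CN^dn^{-\delta})^{cm}\le n^{-2d}.\tag{23}$$
It follows that $\mathbb E\nu_b\le m\,\mathbb P(\nu_b\ge1)+N^dn^{-2d}$, and so
$$\mathbb P(E_b)\ge cN^d\,\mathbb P\big(Y>3a\varphi(n)\big)-CN^dn^{-2d}.$$

Since (22) fails, $\sum_{n\text{ dyadic}}n^d\,\mathbb P(Y>3a\varphi(n))=\infty$. Thus $\sum_b\mathbb P(E_b)=\infty$, and almost surely infinitely many $E_b$ occur. As $a$ was arbitrary, Theorem 1(a) gives
$$\limsup_{|x|\to\infty}\frac{D(0,x)-\mu(x)}{\varphi(|x|)}=\infty\quad\text{a.s.}$$
If the corresponding inclusion held for all large $t$, this upper limit would be finite. ∎

## 9. Proof of Corollary 3

Choose $J\ge1$ such that, for $2\le j\le d$, any two boundary points of a $j$-cube are joined in its boundary by a path at most $J$ times as long as their distance. Define a function $\omega$ on the cubical complex with vertex set $\mathbb Z^d$ as follows:

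* on an open edge, $\omega$ is the weight of that edge;
* at a vertex, $\omega$ is the least incident weight;
* on an open $j$-face with $j\ge2$, $\omega$ is $J^j$ times the largest weight of an edge of that face.

Let $g=\omega^2I$. For $j=d,\dots,2$ in turn, each excursion of a curve into an open $j$-face can be replaced by a path in its boundary without increasing the $g$-length. Hence $D=D_{\rm lat}$ on $\mathbb Z^d$.

This field satisfies (H1) and (H2), but it is not continuous. The proof of Theorem 1 used continuity only for local upper and lower bounds on $g$, lower semicontinuity of length, and measurability, including the existence of conditional laws. All three remain valid, because $\omega$ is lower semicontinuous, locally takes finitely many positive values, and is determined by countably many weights. So Theorem 1 holds for $g$, and gives the lower bound in the corollary.

Suppose that the stated moment is infinite. We have $\operatorname{esc}(z)\ge\omega(z)$ for large $z$. The variables $\omega(z)$, $z\in2\mathbb Z^d$, are independent copies of $t_{\min}$. By Borel–Cantelli, $\limsup\operatorname{esc}(z)/\psi(|z|)=\infty$.

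Suppose that the moment is finite. As in [CD], fix $2d$ edge-disjoint paths from $0$ to $e_1$, and let $y_z$ be the least passage time among their translates by $z$. Then $\mathbb P(y_z>t)\le C\,\mathbb P(t_{\min}>t/C)$. Hence $\mathbb Ey_z<\infty$, and almost surely $y_z=o(\psi(|z|))$. Also
$$\operatorname{esc}(z)\le\sum_{0\le j\le\log^2|z|}y_{z+je_1}.$$
The field $(y_z)$ is finitely dependent. The argument for (23) and Borel–Cantelli give a constant $m$ such that, for all large $z$, at most $m$ terms of this sum exceed $|z|^{1/4}$. Therefore $\operatorname{esc}(z)=o(\psi(|z|))$.

In both cases Theorem 1(a) completes the proof. ∎
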